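\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Mass}{\mathbf{M}}
\newcommand{\Flat}{\mathbf{F}}
\newcommand{\Wid}{\mathbf{W}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Etop}{\mathfrak{E}_{\mathrm{top}}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Energy barriers between homotopy classes of Sobolev mappings}
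\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the lowest energy level at which two smooth maps between closed manifolds can be joined by a path in $W^{1,p}$, when $p$ increases to an integer $k$ at which they cease to be connected.
We show that this mountain pass energy always grows like $1/(k-p)$; this was known when real cohomology distinguishes the maps.
If the domain is oriented and of dimension larger than $k$, and the fundamental group of the target acts trivially on its homotopy group of order $k-1$, we determine the exact constant.
It is the min--max width of the topological disparity between the maps, computed with cycles of codimension $k$ whose coefficients lie in that homotopy group, normed by a least energy.
\end{abstract}
\maketitle

\section{Introduction}

Let $\M$ and $\N$ be connected compact Riemannian manifolds without boundary, with $m=\dim\M\ge2$. For $u,v\in C^\infty(\M,\N)$ and $1<p<m$, this work is concerned with the \emph{mountain pass energy}
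\[
\gamma_p(u,v)\coloneqq\inf\Bigl\{\max_{0\le t\le1}\int_\M|Dw_t|^p \Bigm| t\mapsto w_t\text{ is continuous in }W^{1,p}(\M,\N),\ w_0=u,\ w_1=v\Bigr\}.
\]
This is the height of the barrier that must be crossed to deform $u$ into $v$ when singular maps are allowed on the way. It was introduced by Stern \cite{Stern}, together with a variant $\gamma_p^*\le\gamma_p$ in which paths are replaced by finite sequences with small steps in $L^p$ (Definition~\ref{def_star}).

Two maps are \emph{$\ell$-homotopic} when their restrictions to the $\ell$-skeleton of a triangulation of $\M$ are homotopic. Hang and Lin \cite{HL}, following White \cite{White88} and Brezis and Li \cite{BL}, proved that $\gamma_p(u,v)$ is finite if and only if $u$ and $v$ are $(\lfloor p\rfloor-1)$-homotopic. Thus, if $k\in\{2,\dots,m\}$ and the maps are $(k-2)$-homotopic but not $(k-1)$-homotopic, they are connected for $p<k$ and disconnected for $p=k$. The problem is to describe how the barrier builds up as $p\nearrow k$.

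Barriers of this kind account for the stability of permanent currents in the Ginzburg--Landau model \cite{RS,Almeida}. They also underlie the min--max construction of minimal submanifolds from diffuse energies \cite{Guaraco,PPS}, and they complement the distances between homotopy classes studied in \cite{FI}.

Stern proved that $(k-p)\gamma_p(u,v)$ remains bounded as $p\nearrow k$. He proved that it stays away from $0$ when $\M$ and $\N$ are oriented and $u$ and $v$ induce different maps on $H^{k-1}(\N;\R)$; in that case he bounded its lower limit from below by a min--max volume of cycles. His work leaves two problems open. The first is whether the rate $1/(k-p)$ persists for differences that real cohomology does not detect, such as torsion classes or Hopf invariants. The second is to find the constant, which to our knowledge was not known even for maps into spheres. We solve the first problem in general, and the second one under the assumption
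\begin{equation}\label{H}\tag{H}
k<m,\quad \M\text{ is oriented},\quad \pi_1(\N)\text{ acts trivially on }G\coloneqq\pi_{k-1}(\N).
\end{equation}
For $k=2$, the last condition means that $\pi_1(\N)$ is abelian.

The answer is suggested by a simple construction. Suppose that $v$ is obtained from $u$ by inserting a bubble of class $\sigma\in G$ in each small normal disk to a cycle of dimension $m-k+1$. One can pass from $u$ to $v$ by inserting the bubble only over a growing part $S_t$ of this cycle. The intermediate map is singular along $\partial S_t$, where it behaves like $f(z/|z|)$ with $z\in\R^k$ and $f\in\sigma$. Its energy is about
\[
\frac{\Haus^{m-k}(\partial S_t)}{k-p}\int_{\Sph^{k-1}}|Df|^k .
\]
To lower it, one chooses the best profile $f$, splits $\sigma$ into several classes if this is cheaper, and chooses the best way for $S_t$ to grow.

At the critical exponent $p=m$, Detaille and Van Schaftingen \cite{DVS} showed that the cost of approximating a map from another homotopy class is given exactly by the insertion of a bubble. They record the difference between the classes as a \emph{topological disparity}, and charge it the least energy of a representative. We carry this principle over from a single bubble to families of bubbles, and from sequences to paths.

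Accordingly, we endow $G$ with the norm
\begin{equation}\label{eq_norm}
|\sigma|\coloneqq\inf\Bigl\{\sum_{i=1}^J\int_{\Sph^{k-1}}|Df_i|^k\Bigm| f_i\in C^\infty(\Sph^{k-1},\N),\ \sum_{i=1}^J[f_i]=\sigma\Bigr\}.
\end{equation}
A homotopy between $u$ and $v$ on the $(k-2)$-skeleton leaves a disparity in $G$ on each $(k-1)$-cell. These disparities form a cocycle, and we denote by $\mathfrak D(u,v)\subseteq H^{k-1}(\M;G)$ the set of the classes obtained in this way (see \S\ref{sec_disp}). The mass of a polyhedral chain $S=\sum_i\sigma_i\tau_i$ with coefficients in $G$ is $\Mass(S)=\sum_i|\sigma_i|\operatorname{vol}(\tau_i)$. The \emph{disparity width} is
\begin{equation}\label{eq_width}
\Wid(u,v)\coloneqq\sup_{\delta>0}\ \inf\ \max_{0\le i\le n}\Mass(\partial S_i),
\end{equation}
where the infimum runs over the finite sequences $S_0=0,S_1,\dots,S_n$ of polyhedral $(m-k+1)$-chains such that $\Mass(S_{i+1}-S_i)\le\delta$ and $S_n$ is a cycle Poincar\'e dual to an element of $\mathfrak D(u,v)$. This is a discretised form of the one-parameter width of Almgren and Pitts \cite{Almgren,Pitts}.

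Our first result is that the construction above is optimal.

\begin{theorem}\label{thm_main}
If \eqref{H} holds and $u,v\in C^\infty(\M,\N)$ are $(k-2)$-homotopic, then
\[
\lim_{p\nearrow k}(k-p)\gamma_p(u,v)=\lim_{p\nearrow k}(k-p)\gamma_p^*(u,v)=\Wid(u,v).
\]
\end{theorem}

For the usual targets, the norm \eqref{eq_norm} can be computed (Proposition~\ref{prop_examples}). We write $\mathbf L_{\Z}(\mathfrak D)$ and $\mathbf L_{\Z_2}(\mathfrak D)$ for the width \eqref{eq_width} of a set $\mathfrak D$ of cohomology classes, computed with the ordinary mass of integral chains and of chains modulo $2$. In the three corollaries, $\M$ is oriented.

\begin{corollary}[Mappings into spheres]
If $2\le k<m$, if $u,v\in C^\infty(\M,\Sph^{k-1})$ and if $\omega$ generates $H^{k-1}(\Sph^{k-1};\Z)$, then
\[
\lim_{p\nearrow k}(k-p)\gamma_p(u,v)=(k-1)^{k/2}\,|\Sph^{k-1}|\;\mathbf L_\Z(\{v^*\omega-u^*\omega\}).
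\]
\end{corollary}

\begin{corollary}[Mappings into projective spaces]
If $m\ge3$, $n\ge2$, if $u,v\in C^\infty(\M,\mathbb{RP}^n)$ and if $\omega$ generates $H^1(\mathbb{RP}^n;\Z_2)$, then
\[
\lim_{p\nearrow2}(2-p)\gamma_p(u,v)=\frac\pi2\,\mathbf L_{\Z_2}(\{v^*\omega-u^*\omega\}).
\]
\end{corollary}

\begin{corollary}[Hopf singularities]
If $m\ge5$ and $u,v\in C^\infty(\M,\Sph^2)$ are $2$-homotopic, then
\[
\lim_{p\nearrow4}(4-p)\gamma_p(u,v)=128\pi^2\,\mathbf L_\Z(\mathfrak D(u,v)).
\]
\end{corollary}

In the last two cases the real cohomology of the target vanishes in degree $k-1$, so that the lower bound of \cite{Stern} gives no information.

In codimension one, the min--max values of the Allen--Cahn energy converge to the Almgren--Pitts widths, by a theorem of Dey \cite{Dey}. In higher codimension, the results of which we are aware \cite{Stern,PPS} give only the lower bound. The $\Gamma$-convergence of the energy towards a mass has been established for spheres \cite{ABO,CFP} and for $(k-2)$-connected targets \cite{CO,CLOO}. Theorem~\ref{thm_main} needs no such connectivity, because we read the singularities off the restrictions of the maps to cells and never project onto the target. Point singularities of maps into targets with trivial action were recently studied at an integer exponent in \cite{CO26}.

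We do not determine the constant when \eqref{H} fails. The rate of growth, however, requires no assumption.

\begin{theorem}\label{thm_rate}
For every $k\in\{2,\dots,m\}$, there is a constant $c>0$, depending only on $\M$, $\N$ and $k$, such that if $u,v\in C^\infty(\M,\N)$ are not $(k-1)$-homotopic, then for every $p\in[k-\frac12,k)$,
\[
\gamma_p(u,v)\ge\gamma_p^*(u,v)\ge\frac{c}{k-p}.
\]
\end{theorem}

In particular, under the assumptions of Theorem~\ref{thm_main}, $\Wid(u,v)>0$ if and only if $u$ and $v$ are not $(k-1)$-homotopic. Stern also constructs $p$-harmonic maps whose energy lies between $\gamma_p^*$ and $\gamma_p$. Theorem~\ref{thm_main} gives the exact asymptotics of their energy.

\section{Sobolev homotopies and topological energies}

Throughout, $k\in\{2,\dots,m\}$ and, unless stated otherwise, $p\in[k-\frac12,k)$. We set $E_p(w)\coloneqq\int_\M|Dw|^p$. We fix isometric embeddings $\M\subset\R^L$ and $\N\subset\R^\nu$, and a smooth triangulation $K_0$ of $\M$, which gives a meaning to piecewise linear maps. A \emph{polyhedral chain} is a simplicial chain of some subdivision of $K_0$. The constants $C$ never depend on $p$.

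\subsection{Sobolev homotopies}

\begin{definition}\label{def_star}
We define $\gamma_p^*(u,v)\coloneqq\sup_{\delta>0}\inf\max_iE_p(w_i)$, where the infimum runs over the finite sequences $w_0=u,w_1,\dots,w_n=v$ in $W^{1,p}(\M,\N)$ with $\|w_{i+1}-w_i\|_{L^p}\le\delta$.
\end{definition}

Since a path is uniformly continuous, $\gamma_p^*\le\gamma_p$. We shall use the following description of the path components.

\begin{theorem}[Hang and Lin \cite{HL}]\label{thm_HL}
Let $1\le q<m$. Two maps can be joined by a continuous path in $W^{1,q}(\M,\N)$ if and only if their restrictions to a generic $(\lfloor q\rfloor-1)$-skeleton are homotopic.
\end{theorem}

For maps that are continuous near a given skeleton, this skeleton can be used in the criterion.

We next recall how Sobolev maps are restricted to generic cells \cite{White88,HL}. For $h$ in a sequence tending to $0$, standard subdivision of $K_0$ gives triangulations $K_h$ whose simplices are uniformly bi-Lipschitz equivalent to regular simplices of side $h$. Let $\Pi$ be the nearest point projection on $\M$, and set
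\[
\Phi_a(x)\coloneqq\Pi(x+a),
\]
where $a$ is a random point, uniformly distributed in the ball of radius $h$ of $\R^L$. When $h$ is small, $\Phi_a$ is a diffeomorphism of $\M$ which is $C^1$-close to the identity.

A \emph{model cell} $X$ is either the standard $k$-simplex or the product of the standard $(k-1)$-simplex with $[0,1]$. For a map $f$ on $X$, we set
\[
\mathcal F(f)\coloneqq(k-p)\Bigl(\int_X|Df|^p+\int_{\partial X}|Df|^p\Bigr).
\]
For each $w\in W^{1,p}(\M,\N)$, we fix smooth maps $w^\ell\colon\M\to\R^\nu$ with $\sum_\ell\|w^\ell-w\|_{W^{1,p}}<\infty$, and we take the representative of $w$ which equals $\lim_\ell w^\ell$ wherever this limit exists. When $w$ is smooth, we take $w^\ell=w$.

\begin{lemma}\label{lem_generic}
Let $\varphi\colon X\to B\subseteq\M$ be a random map, where $B$ is a fixed set. Assume that $\varphi$ is $C_1h$-Lipschitz and that, for every $x\in X$, the law of $\varphi(x)$ has density at most $C_1h^{-m}$. Then, almost surely, $w\circ\varphi\in W^{1,p}(X,\N)$, and its restriction to $\partial X$ is continuous, belongs to $W^{1,p}(\partial X,\N)$ and is its trace. Moreover, with $C$ depending on $C_1$,
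\[
\mathbb E\,\mathcal F(w\circ\varphi)\le Ch^{p-m}(k-p)\int_B|Dw|^p.
\]
\end{lemma}
\begin{proof}
For smooth $\R^\nu$-valued maps, this estimate and a similar one for the $L^p$ norms follow from the chain rule and Fubini's theorem. Applying them to $w^{\ell+1}-w^\ell$, we see that, almost surely, $w^\ell\circ\varphi$ converges in $W^{1,p}(X)$ and in $W^{1,p}(\partial X)$. Since $p>k-1$, the convergence is uniform on $\partial X$. The limit lies in $\N$ almost everywhere on $X$ and on $\partial X$, and the conclusion follows.
\end{proof}

The lemma applies to $\Phi_a\circ\psi$ for any fixed $Ch$-Lipschitz map $\psi\colon X\to\M$. It also applies to $(x,t)\mapsto\Phi_{(1-t)a+ta'}(\psi(x))$, where $\psi$ parametrises a $(k-1)$-simplex of $K_h$ and $a'$ is an independent copy of $a$. Indeed, the density of $(1-t)a+ta'$ is at most $2^L$ times the maximal density of $a$.

\subsection{The topological energy}

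For a free homotopy class $\sigma$ of maps from $\Sph^{k-1}$ to $\N$ and $p\in[k-\frac12,k]$, we set, in analogy with \cite[\S4.2]{DVS},
\[
\Etop^p(\sigma)\coloneqq\inf\Bigl\{\int_{\Sph^{k-1}}|Df|^p\Bigm|f\in\sigma\cap W^{1,p}(\Sph^{k-1},\N)\Bigr\}.
\]
The infimum is unchanged if $f$ is required to be smooth. Unlike the conformally invariant energy of \cite{DVS}, this quantity is not subadditive, and we pass to an envelope as in \cite{MRVS,CO}. We say that $\sigma$ \emph{decomposes} into $\sigma_1,\dots,\sigma_J$, where $J\ge0$, if some continuous map from a $k$-ball with $J$ disjoint round holes to $\N$ has the class $\sigma$ on the outer sphere and the classes $\sigma_i$ on the inner spheres. We set
\[
\|\sigma\|_p\coloneqq\inf\Bigl\{\sum_{i=1}^J\Etop^p(\sigma_i)\Bigm|\sigma\text{ decomposes into }\sigma_1,\dots,\sigma_J\Bigr\}\le\Etop^p(\sigma).
\]
Under \eqref{H}, free classes are elements of $G$, decompositions are sums, and $\|\sigma\|_k=|\sigma|$.

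\begin{proposition}\label{prop_norm}
The following properties hold for $p\in[k-\frac12,k]$.
\begin{enumerate}
\item If $\sigma$ decomposes into $\sigma_1,\dots,\sigma_J$, then $\|\sigma\|_p\le\sum_i\|\sigma_i\|_p$.
\item There exists $\eta\in(0,1]$, independent of $p$, such that $\|\sigma\|_p\ge\eta$ for every nontrivial $\sigma$.
\item Under \eqref{H}, $|\cdot|$ is a group norm on $G$. For every $R$, the set of those $\sigma$ such that $\|\sigma\|_p\le R$ for some $p$ is finite. For every $\sigma$, $\lim_{p\nearrow k}\|\sigma\|_p=|\sigma|$.
\end{enumerate}
\end{proposition}
\begin{proof}
Property (1) follows by inserting perforated balls into the holes. By Morrey's inequality, a map of small energy on $\Sph^{k-1}$ has small oscillation and is null-homotopic. Every decomposition of a nontrivial class contains a nontrivial class, so (2) follows.

The symmetry $|{-\sigma}|=|\sigma|$ is obtained by a reflection. Maps with $\int|Df|^p\le R+1$ are equicontinuous, uniformly in $p$, so they lie in finitely many classes. A decomposition of cost at most $R+1$ has at most $(R+1)/\eta$ nontrivial terms. This proves the finiteness, and reduces the last assertion to $\Etop^p(\sigma)\to\Etop^k(\sigma)$. Here the upper bound follows from H\"older's inequality. For the lower bound, almost minimisers for exponents $p_j\to k$ have a subsequence converging uniformly, and weakly in $W^{1,q}$ for every $q<k$, to some $f\in\sigma$. Lower semicontinuity and H\"older's inequality give $\int|Df|^k\le\liminf_j\Etop^{p_j}(\sigma)$ after letting $q\to k$.
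\end{proof}

The corollaries in the introduction follow from Theorem~\ref{thm_main} and the next computation.

\begin{proposition}\label{prop_examples}
A class of degree $d$ in $\pi_{k-1}(\Sph^{k-1})$ has norm $(k-1)^{k/2}|\Sph^{k-1}|\,|d|$. The generator of $\pi_1(\mathbb{RP}^n)$, $n\ge2$, has norm $\pi/2$. A class of Hopf invariant $d$ in $\pi_3(\Sph^2)$ has norm $128\pi^2|d|$.
\end{proposition}
\begin{proof}
In the first case, $|Df|^{k-1}\ge(k-1)^{(k-1)/2}|\det Df|$ and H\"older's inequality give $\int|Df|^k\ge(k-1)^{k/2}|\Sph^{k-1}|\,|d|^{k/(k-1)}$, with equality for the identity. In the second case, the shortest nontrivial loop has length $\pi$.

In the third case we follow Rivi\`ere \cite{Riviere}. Write the pull-back of the area form as $d\alpha$, with $\alpha$ coclosed. The eigenvalues of $*d$ on coclosed $1$-forms on $\Sph^3$ have absolute value at least $2$. Hence
\[
\int_{\Sph^3}|Df|^4\ge4\int_{\Sph^3}|d\alpha|^2\ge8\Bigl|\int_{\Sph^3}\alpha\wedge d\alpha\Bigr|=128\pi^2|d|,
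\]
with equality for the Hopf fibration.
\end{proof}

\section{Blow-up criterion}

This section contains the proof of Theorem~\ref{thm_rate}; assumption \eqref{H} is made only where it is mentioned. The point is that a nontrivial class on the boundary of a $k$-cell costs an energy of order $1/(k-p)$. We prove this with the ball construction of Jerrard \cite{Jerrard} and Sandier \cite{Sandier}; related estimates for the $p$-energy appear in \cite{CH,Stern,VSVV,CLOO}.

\begin{proposition}\label{prop_ball}
Let $w\in W^{1,p}(\Ball^k,\N)$ have a trace in $W^{1,p}(\Sph^{k-1},\N)$, of class $\sigma$. Then, for every $t\in(0,1]$,
\[
\Bigl(\frac{\eta t}2\Bigr)^{k-p}\|\sigma\|_p^{\,p-k+1}\le(k-p)\Bigl(\int_{\Ball^k}|Dw|^p+t\int_{\Sph^{k-1}}|Dw|^p\Bigr).
\]
\end{proposition}
\begin{proof}
We assume that $\sigma$ is nontrivial, and extend $w$ by $w(x/|x|)$ for $|x|>1$. Maps that are smooth outside a finite set are dense in $W^{1,p}(B_2,\N)$ \cite{Bethuel}, and an approximating sequence has a subsequence converging in $W^{1,p}(\partial B_\rho)$ for almost every $\rho$. Taking $\rho>1$ close to $1$ and rescaling, we may assume that $w$ is smooth on $\overline{\Ball^k}$ outside a finite subset of $\Ball^k$. We extend this map homogeneously as well, so that
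\begin{equation}\label{eq_ext}
\int_{B_{1+t}}|Dw|^p\le\int_{\Ball^k}|Dw|^p+t\int_{\Sph^{k-1}}|Dw|^p.
\end{equation}

For $s>0$, we construct finitely many disjoint closed balls $B_i$, of radii $r_i\ge0$, which cover the singular points and each contain one of them. Denoting by $c_i$ the value of $\|\cdot\|_p$ on the class of $w$ around $B_i$, we require that
\begin{equation}\label{eq_inv}
r_i\ge sc_i\qquad\text{and}\qquad(k-p)\int_{B_i}|Dw|^p\ge\eta^{k-p}s^{k-1-p}r_i.
\end{equation}
We use the fact that the energy on a sphere of radius $r$ carrying a class of norm $c_i$ is at least $c_ir^{k-1-p}$.

For small $s$, we take the balls of radii $sc_i$ centred at the singular points. Integrating over spheres gives \eqref{eq_inv}, because $c_i=0$ or $c_i\ge\eta$. As $s$ increases, each radius $r_i$ is replaced by $\max(r_i,sc_i)$. For a ball that does not move, the right-hand side of the second inequality decreases, since $p>k-1$. For an expanding ball, $r_i=sc_i$. The left-hand side then increases by at least $(k-p)c_i^{k-p}s^{k-1-p}\,dr_i$, and the right-hand side by $(k-p)\eta^{k-p}s^{k-1-p}\,dr_i$. When two balls meet, we replace them by a ball that contains them and whose radius is the sum of their radii, and we repeat this until the balls are disjoint. This preserves \eqref{eq_inv}, by Proposition~\ref{prop_norm}(1).

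The sum $\sum_ir_i$ depends continuously on $s$ and is at least $s\|\sigma\|_p$. We stop when it equals $t/2$. Then the balls lie in $B_{1+t}$ and $s\le t/(2\|\sigma\|_p)$. The conclusion follows by summing \eqref{eq_inv} and using \eqref{eq_ext}.
\end{proof}

\begin{corollary}\label{cor_cell}
There exist $\eta_0>0$ and $C$ with the following properties. Let $f\in W^{1,p}(X,\N)$ have a trace in $W^{1,p}(\partial X,\N)$, of class $\sigma$.
\begin{enumerate}
\item If $\mathcal F(f)<\eta_0$, then $\sigma$ is trivial.
\item Under \eqref{H}, if $\mathcal F(f)\le R$ and $p$ is close enough to $k$, depending only on $R$, then $|\sigma|\le C\mathcal F(f)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Since $X$ is bi-Lipschitz equivalent to a ball, Proposition~\ref{prop_ball} with $t=1$ gives $\|\sigma\|_p^{\,p-k+1}\le C\mathcal F(f)$. This implies (1). In (2), $\sigma$ belongs to a finite set depending only on $R$, and on this set $\|\sigma\|_p^{\,p-k+1}\to|\sigma|$, by Proposition~\ref{prop_norm}(3).
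\end{proof}

We now select the translations of the triangulation on which a map will be observed. Simplices and prisms are parametrised by the model cells.

\begin{lemma}\label{lem_good}
There is a constant $C_0$ such that, if $(k-p)E_p(w)\le\Lambda$, then $a$ belongs with probability at least $9/10$ to a set of points, called \emph{good} for $w$, with the following properties.
\begin{enumerate}
\item If $a$ is good, then $w\circ\Phi_a$ is continuous on the skeleton $K_h^{k-1}$, and the sum of $\mathcal F(w\circ\Phi_a)$ over the $k$-simplices of $K_h$ is at most $C_0\Lambda h^{p-m}$.
\item If $a$ and $b$ are good, there is a point $a'$ such that the maps
\[
(x,t)\mapsto w(\Phi_{(1-t)a+ta'}(x))\qquad\text{and}\qquad(x,t)\mapsto w(\Phi_{(1-t)b+ta'}(x))
\]
are Sobolev maps with continuous Sobolev boundary values on each prism $e\times[0,1]$, where $e$ is a $(k-1)$-simplex of $K_h$. The sum of their values of $\mathcal F$ over all these prisms is at most $C_0\Lambda h^{p-m}$.
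\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y(a,a')$ be the sum in (1) plus the sum over the prisms for the first map in (2). Each of these cells is mapped into a fixed ball of radius $Ch$, and these balls have bounded overlap. Hence $\mathbb E\,Y\le C\Lambda h^{p-m}$, by Lemma~\ref{lem_generic}. We call $a$ good when the conclusions of that lemma hold for almost every $a'$ and the mean of $Y(a,\cdot)$ is at most $10C\Lambda h^{p-m}$. If $a$ and $b$ are good, Markov's inequality provides $a'$ for which both $Y(a,a')$ and $Y(b,a')$ are at most $30C\Lambda h^{p-m}$.
\end{proof}

The two maps in (2) form a homotopy between $w\circ\Phi_a$ and $w\circ\Phi_b$ on $K_h^{k-2}$, which we call the \emph{translation homotopy}.

\begin{lemma}\label{lem_chain}
If $(k-p)\gamma_p^*(u,v)<\Lambda$, then there exist maps $w_0=u,w_1,\dots,w_n=v$ with $(k-p)E_p(w_i)\le\Lambda$, and points $b_0,\dots,b_{n-1}$, such that $b_i$ is good for $w_i$ and for $w_{i+1}$, and $w_i\circ\Phi_{b_i}$ and $w_{i+1}\circ\Phi_{b_i}$ are homotopic on $K_h^{k-1}$.
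\end{lemma}
\begin{proof}
Take a sequence as in Definition~\ref{def_star}, with $(k-p)E_p(w_i)\le\Lambda$ and a step $\delta$ to be chosen. By Fubini's theorem and Markov's inequality, with probability at least $9/10$ the map $(w_{i+1}-w_i)\circ\Phi_a$ has $W^{1,p}$ norm at most $C'$ and $L^p$ norm at most $C'\delta$ on $K_h^{k-1}$. Here $C'$ depends on $h$, $p$ and $\Lambda$, but not on $\delta$. Since $W^{1,p}$ embeds compactly into continuous functions in dimension $k-1$, this map is uniformly small when $\delta$ is small (compare \cite[\S3]{DVS}). Uniformly close maps into $\N$ are homotopic. All the requirements on $b_i$ thus hold with probability at least $7/10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_rate}]
Fix a small $h\le1$ and set $c\coloneqq\eta_0h^m/(2C_0)$. Assume that $(k-p)\gamma_p^*(u,v)<c$, and apply Lemma~\ref{lem_chain} with $\Lambda=c$. By Lemma~\ref{lem_good}(2) and Corollary~\ref{cor_cell}(1), the translation homotopy between $w_i\circ\Phi_{b_{i-1}}$ and $w_i\circ\Phi_{b_i}$ has null-homotopic boundary values on every prism. It therefore extends to a homotopy on $K_h^{k-1}$. It follows that $u\circ\Phi_{b_0}$ and $v\circ\Phi_{b_{n-1}}$ are homotopic on $K_h^{k-1}$, and so are $u$ and $v$.
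\end{proof}

\section{Sharp upper estimate}

From now on \eqref{H} holds, and $u$ and $v$ are smooth and $(k-2)$-homotopic. Our aim in this section is the following half of Theorem~\ref{thm_main}.

\begin{proposition}\label{prop_upper}
We have $\limsup_{p\nearrow k}(k-p)\gamma_p(u,v)\le\Wid(u,v)$.
\end{proposition}

We shall construct a finite sequence of maps of almost optimal energy, in which two consecutive maps differ only in a small ball, and show that such maps are separated by almost no barrier.

\subsection{Topological disparities}\label{sec_disp}

Let $e$ be an oriented $(k-1)$-cell. If two continuous maps from $e$ to $\N$ agree on $\partial e$, they form together a map on a sphere, whose class in $G$ is their \emph{disparity} on $e$ \cite[\S4.1]{DVS}. More generally, let $K$ be a cell decomposition of $\M$. Two maps on $K^{k-1}$ and a homotopy between them on $K^{k-2}$ determine a map on $\partial(e\times[0,1])$ for every $(k-1)$-cell $e$, and hence a \emph{disparity cochain} in $C^{k-1}(K;G)$. A map on $K^{k-1}$ also has a \emph{charge} on each $k$-cell $f$, namely the class of its restriction to $\partial f$.

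These are Eilenberg's difference and obstruction cochains, and we use the following classical facts \cite[Chapter VI]{Hu}.
\begin{itemize}
\item The charges form a cocycle. Disparity cochains add up when homotopies are concatenated. The coboundary of a disparity cochain is, up to sign, the difference of the charges of the two maps.
\item The set $\mathfrak D(u,v)$ of the classes of the disparity cocycles between $u$ and $v$ does not depend on $K$.
\item If a map on $K^{k-1}$ equals $u$ on $K^{k-2}$, and its disparities with $u$ form a cocycle whose class lies in $\mathfrak D(u,v)$, then it is homotopic to $v$ on $K^{k-1}$.
\end{itemize}

If $K$ is a subdivision of $K_0$ and $K^*$ is its dual cell decomposition, Poincar\'e duality identifies the $j$-cochains on either complex with the $(m-j)$-chains on the other one, and coboundaries with boundaries. The signs involved depend only on the dimensions. They play no role, since $\Mass(-S)=\Mass(S)$.

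\subsection{Modifications in small balls}

The next lemma combines the filling of holes of Brezis and Li \cite{BL} with the Courant--Lebesgue choice of a radius. It relies on the assumption $k<m$.

\begin{lemma}\label{lem_small}
If $r$ is small and $w,w'\in W^{1,p}(\M,\N)$ coincide outside a ball $B_r(x)$, then they are joined by a continuous path along which the energy is at most
\[
\Bigl(1+\frac{C}{|\log r|}\Bigr)\max\bigl(E_p(w),E_p(w')\bigr).
\]
\end{lemma}
\begin{proof}
In normal coordinates at $x$, the metric on $B_{\sqrt r}$ is Euclidean up to a factor $1+O(r)$. There exists $\rho\in(r,\sqrt r)$ such that the common trace of $w$ and $w'$ belongs to $W^{1,p}(\partial B_\rho)$ and
\[
\rho\int_{\partial B_\rho}|Dw|^p\le\frac{C}{|\log r|}E_p(w).
\]
For $t\in[0,1]$, set $w_t(z)\coloneqq w(z/t)$ for $|z|<t\rho$, $w_t(z)\coloneqq w(\rho z/|z|)$ for $t\rho\le|z|\le\rho$, and $w_t\coloneqq w$ outside $B_\rho$. Since $p<m$, this is a continuous path. In the Euclidean metric,
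\[
\int_{B_\rho}|Dw_t|^p\le t^{m-p}\int_{B_\rho}|Dw|^p+\frac{\rho}{m-p}\int_{\partial B_\rho}|Dw|^p,
\]
and $m-p\ge1$. The path constructed in the same way from $w'$ has the same endpoint at $t=0$.
\end{proof}

Steps of small mass in \eqref{eq_width} can be traded for steps of small support. The ordering of the cells in the proof goes back to the interpolation arguments of Pitts \cite{Pitts}.

\begin{lemma}\label{lem_interp}
For all $\varepsilon,r>0$, there exist polyhedral $(m-k+1)$-chains $S_0=0,S_1,\dots,S_n$ such that $S_n$ is a cycle dual to an element of $\mathfrak D(u,v)$, each $\supp(S_{i+1}-S_i)$ has diameter at most $r$, and $\Mass(\partial S_i)\le\Wid(u,v)+\varepsilon$.
\end{lemma}
\begin{proof}
Fix piecewise linear functions $f_1,\dots,f_J$ on $\M$ such that the sets $\{f_j>0\}$ have diameter at most $r$ and the sets $\{f_j>1\}$ cover $\M$. Take a sequence as in \eqref{eq_width} with $\Mass(\partial S_i)\le\Wid(u,v)+\varepsilon/2$, for a small $\delta$. We insert new chains between two consecutive terms $S$ and $S'=S+Q$.

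By the coarea inequality, there are generic levels $t_j\in(0,1)$ such that the slices of $Q$ by the sets $\{f_j=t_j\}$ have total mass at most $C'\delta$, where $C'$ depends only on the functions $f_j$. The sets $U_j\coloneqq\{f_j>t_j\}\setminus\bigcup_{l<j}\{f_l>t_l\}$ form a partition of $\M$. If $U$ is a union of some of them, then
\[
\partial(S+Q\res U)=(\partial S')\res U+(\partial S)\res(\M\setminus U)+R,\qquad\Mass(R)\le C'\delta,
\]
since $R$ consists of parts of the slices. We add the sets $U_j$ to $U$ one at a time, beginning with those for which $\Mass((\partial S')\res U_j)\le\Mass((\partial S)\res U_j)$. The total mass of the first two terms then decreases at first and increases afterwards. It thus never exceeds $\max(\Mass(\partial S),\Mass(\partial S'))$, and it suffices to take $C'\delta\le\varepsilon/2$.
\end{proof}

\subsection{Insertion of bubbles}

We now turn chains into maps by a local rule. The tapered tubes below are the usual dipoles; see for instance \cite{ABO}.

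\begin{lemma}\label{lem_insert}
Let $K$ be a subdivision of $K_0$, let $\mathcal S$ be a finite set of $(m-k+1)$-chains of $K$, and let $\varepsilon>0$. There are maps $w_S\in\bigcap_{p<k}W^{1,p}(\M,\N)$, for $S\in\mathcal S$, with the following properties.
\begin{enumerate}
\item $\limsup_{p\nearrow k}(k-p)E_p(w_S)\le\Mass(\partial S)+\varepsilon$.
\item $w_S=w_{S'}$ outside the union of the simplices of $K$ that meet $\supp(S-S')$.
\item If $\partial S=0$, then $w_S\in W^{1,k}(\M,\N)$ and $w_S$ is continuous near the $(k-1)$-skeleton of $K^*$. It equals $u$ on the $(k-2)$-skeleton of $K^*$, and its disparities with $u$ form the cocycle dual to $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: the topology.}
Let $s$ be the $(k-1)$-cochain on $K^*$ dual to $S$. We set $w=u$ on the $(k-2)$-skeleton of $K^*$. On each $(k-1)$-cell $e$, we let $w$ be a Lipschitz map which equals $u$ on $\partial e$ and has disparity $s(e)$ with $u$; we choose it to depend only on $e$ and $s(e)$.

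Let $f$ be the $k$-cell dual to an $(m-k)$-simplex $\tau$. The charge of $w$ on $f$ is, up to sign, the coefficient of $\partial S$ on $\tau$. If it vanishes, we extend $w$ to $f$ as a Lipschitz map, depending only on $f$ and $w|_{\partial f}$. Otherwise, we extend it homogeneously with respect to the barycentre of $\tau$.

Finally, each $m$-simplex of the barycentric subdivision has vertices $x_0,\dots,x_m$, where $x_j$ is the barycentre of a $j$-simplex of $K$. On it we set
\[
w\Bigl(\sum_{j=0}^m\lambda_jx_j\Bigr)\coloneqq w\biggl(\frac{\sum_{j\ge m-k}\lambda_jx_j}{\sum_{j\ge m-k}\lambda_j}\biggr).
\]
The map $w$ is locally Lipschitz outside $K^{m-k-1}\cup\supp\partial S$, and $|Dw|$ is bounded by a multiple of the inverse of the distance to this set. If $\partial S=0$, this set has codimension $k+1$, so $w\in W^{1,k}$ and we take $w_S=w$. This gives (3).

\emph{Step 2: the energy.}
Let $\tau$ be an $(m-k)$-simplex on which $\partial S$ has a coefficient $\sigma\ne0$, let $f$ be its dual cell, and let $\tau'$ be an $(m-k)$-simplex of the barycentric subdivision of $\tau$. Fix a piecewise linear homeomorphism $\psi$ from $\partial f$ onto the boundary of a $k$-simplex of $\R^k$ containing $0$ in its interior. To the point $(1-\lambda)y+\lambda\zeta$, with $y\in\tau'$, $\zeta\in\partial f$ and $0\le\lambda\le1/2$, we give the coordinates $(y,z)$, where $z=\lambda\psi(\zeta)$.

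These coordinates are bi-Lipschitz, and $w$ depends only on $z/|z|$. They are smooth on the sector $\{z\in\Gamma\}$, where $\Gamma$ is the cone over the image of a $(k-1)$-simplex of $\partial f$ on which $\psi$ is affine. Given $\theta>0$, we subdivide $\tau'$ into small simplices $D$, and make for each $D$ a linear change of the variable $z$. By continuity of the metric, we can do this so that, in the part of the sector that lies over $D$ and close to $\tau$, the differentials $dz_1,\dots,dz_k$ are orthonormal and the volume element is $d\Haus^{m-k}(y)\,dz$, up to factors $1+\theta$.

By \eqref{eq_norm}, there is a map $H\colon\overline{\Ball^k}\to\N$ with $H(z)=w(y,z)$ on the unit sphere, where $w$ is read as a homogeneous function of $z$, and with the following properties. It is locally Lipschitz outside finitely many points $z_i$ in the interior of $\Gamma\cap\Ball^k$. Near $z_i$ it has the form $f_i((z-z_i)/|z-z_i|)$, and $\sum_i\int_{\Sph^{k-1}}|Df_i|^k\le(1+\theta)|\sigma|$. Consequently,
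\[
\lim_{p\nearrow k}(k-p)\int_{\Ball^k}|DH|^p\le(1+\theta)|\sigma|.
\]
Set $\rho(y)\coloneqq\kappa\dist(y,\partial D)$, with $\kappa>0$ small. We define $w_S$ by replacing $w$ with $H(z/\rho(y))$ in each tube $\{y\in D,\ |z|<\rho(y)\}$. The tubes are disjoint, and the two maps agree on their boundaries.

Outside the tubes, $|Dw_S|$ is bounded by a multiple of the inverse of the distance to $K^{m-k-1}\cup\bigcup_D\partial D$. This set has codimension $k+1$, so the corresponding energy remains bounded as $p\nearrow k$. The same holds for the part of each tube outside the sector, where $DH$ is bounded. In the sector, if $\kappa$ is small enough, the differential of $z/\rho(y)$ has operator norm at most $(1+2\theta)/\rho(y)$. The energy there is therefore at most
\[
(1+2\theta)^{p+1}\int_D\rho^{k-p}\,d\Haus^{m-k}\int_{\Ball^k}|DH|^p.
\]
Summing over $D$ and taking $\theta$ small, we obtain (1).

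We use the same $\theta$ for all $S\in\mathcal S$, and let all other choices depend only on $\tau$ and $w|_{\partial f}$. On a simplex of the barycentric subdivision, $w_S$ then depends only on the coefficients of $S$ on the simplices that contain the $(m-k)$-simplex with barycentre $x_{m-k}$. This proves (2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_upper}]
Let $S_0,\dots,S_n$ be given by Lemma~\ref{lem_interp}. Take a subdivision $K$ of mesh at most $r$ in which all these chains are simplicial, and apply Lemma~\ref{lem_insert}. The maps $w_{S_i}$ and $w_{S_{i+1}}$ coincide outside a ball of radius $3r$, so Lemma~\ref{lem_small} applies to them.

By Lemma~\ref{lem_insert}(3) and \S\ref{sec_disp}, the maps $w_{S_0}$ and $w_{S_n}$ belong to $W^{1,k}$, and are homotopic on the $(k-1)$-skeleton of $K^*$ to $u$ and $v$ respectively. By Theorem~\ref{thm_HL} with $q=k$, they are joined to $u$ and $v$ by paths in $W^{1,k}(\M,\N)$. Along these two fixed paths, $E_p$ is bounded uniformly for $p\le k$. Hence
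\[
\limsup_{p\nearrow k}(k-p)\gamma_p(u,v)\le\Bigl(1+\frac C{|\log 3r|}\Bigr)\bigl(\Wid(u,v)+2\varepsilon\bigr),
\]
and we let $r$ and $\varepsilon$ tend to $0$.
\end{proof}

\section{Concentration}

It remains to show that every path pays for the singularities that it creates. Let $\Lambda>0$, let $(k-p)E_p(w)\le\Lambda$, and let $a$ be good for $w$. The charges of $w\circ\Phi_a$ form a $k$-cocycle on $K_h$, and we denote by $T(w,a)$ the dual polyhedral $(m-k)$-cycle. The cell dual to a $j$-simplex of $K_h$ has volume at most $Ch^{m-j}$.

Lemma~\ref{lem_good} and Corollary~\ref{cor_cell}(2) provide $p_h<k$, depending on $h$ and $\Lambda$, such that for $p\in(p_h,k)$ we have $h^{p-k}\le2$ and, for all good $a$ and $b$,
\begin{equation}\label{eq_mass}
\Mass(T(w,a))\le C\Lambda,\qquad T(w,b)-T(w,a)=\partial Q,\qquad\Mass(Q)\le C\Lambda h.
\end{equation}
Here $Q$ is dual to the disparity cochain of the translation homotopy, and $C$ does not depend on $h$. The main result of this section removes the constant from the first inequality in the limit.

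\begin{theorem}\label{thm_conc}
Let $h_j\to0$ and $p_j\in(p_{h_j},k)$ with $p_j\to k$. Let $(k-p_j)E_{p_j}(w_j)\le\Lambda$, and let $a_j$ be good for $w_j$ on $K_{h_j}$. Up to a subsequence, the cycles $T(w_j,a_j)$ converge in the flat norm to a chain $T$, carried by a rectifiable set $\Sigma$ with multiplicity $\sigma\colon\Sigma\to G\setminus\{0\}$, the measures $(k-p_j)|Dw_j|^{p_j}$ converge weakly to a measure $\mu$, and
\[
\mu\ge|\sigma|\,\Haus^{m-k}\res\Sigma.
\]
In particular, $\Mass(T)\le\Lambda$.
\end{theorem}

The proof follows the slicing method of Alberti, Baldo and Orlandi \cite{ABO}; see also \cite{CO}. We use flat chains of $\R^L$ with coefficients in $(G,|\cdot|)$, whose flat norm is denoted by $\Flat$ \cite{Fleming,WhiteDef,WhiteRect}. We first collect the facts that we need about those supported in $\M$.

\begin{lemma}\label{lem_flat}
The following properties hold.
\begin{enumerate}
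\item Every sequence of polyhedral cycles of bounded mass has a subsequence which converges in the flat norm to a rectifiable chain.
\item Every flat chain $T$ of finite mass supported in $\M$ is the flat limit of polyhedral chains $P_j$ with $\limsup_j\Mass(P_j)\le\Mass(T)$.
\item Every polyhedral chain $P$ can be written as $A+\partial V$, where $A$ and $V$ are polyhedral and $\Mass(A)+\Mass(V)\le C\,\Flat(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The balls of $G$ are finite. Hence (1) follows from Fleming's compactness theorem \cite{Fleming} and White's theorem \cite{WhiteRect} that flat chains of finite mass are rectifiable when the coefficient group contains no nonconstant path of finite length.

For the other assertions, we realise $K_0$ linearly in a Euclidean space, and fix a piecewise linear retraction $\mathsf r$ of a neighbourhood onto it. This realisation is bi-Lipschitz equivalent to $\M$, and the equivalence is smooth on each simplex.

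The chain $T$ in (2) is a limit of sums of affine simplices of $\R^L$, whose masses tend to $\Mass(T)$ and which can be taken in any neighbourhood of $\M$ \cite{Fleming}. The Lipschitz constant of $\Pi$ is close to $1$ near $\M$. It therefore suffices to approximate a smooth map $f$ from a simplex $\Delta$ to $\M$ by piecewise linear maps, in the flat norm and in volume. Replacing $f$ by $\Phi_a\circ f$ for a small generic $a$, we may assume that $f^{-1}(K_0^{m-1})$ is a null set. Let $g_j$ be the piecewise affine interpolations of $f$, in the linear realisation, on standard subdivisions of $\Delta$. The maps $\mathsf r\circ g_j$ are piecewise linear and uniformly Lipschitz, they converge uniformly to $f$, and their differentials converge almost everywhere. Their volumes thus converge, and the homotopy formula gives the flat convergence.

For (3), write $P=A+\partial V$ in the linear realisation, with sums of affine simplices whose total mass is at most $C\,\Flat(P)$. Take a piecewise linear function which vanishes on $K_0$ and equals $1$ outside the domain of $\mathsf r$. Restrict $A$ and $V$ to one of its sublevel sets, chosen so that the slice of $V$ has mass at most $C\Mass(V)$. Absorb this slice in $A$ and apply $\mathsf r$.
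\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_conc}]
The existence of $T$ and $\mu$ follows from \eqref{eq_mass} and Lemma~\ref{lem_flat}(1). By \eqref{eq_mass}, the limit $T$ is unchanged if each $a_j$ is replaced by another good point. Set $d\coloneqq m-k$. By the density theorem for measures \cite[2.10.19]{Federer}, it suffices to show that, for $\Haus^d$-almost every $x\in\Sigma$,
\begin{equation}\label{eq_density}
\limsup_{r\to0}\frac{\mu(\bar B_r(x))}{|\Ball^d|\,r^d}\ge|\sigma(x)|.
\end{equation}

Extend $\sigma$ by $0$ outside $\Sigma$. Since $\Sigma$ is rectifiable and $G$ is countable, almost every $x\in\Sigma$ lies on a $d$-dimensional $C^1$ submanifold $\Sigma'$ such that both $\Sigma\setminus\Sigma'$ and $\Sigma'\cap\{|\sigma|\ne|\sigma(x)|\}$ have $d$-dimensional density $0$ at $x$. Fix such a point, and normal coordinates $(y,z)\in\R^d\times\R^k$ at $x$ in which $T_x\Sigma'=\{z=0\}$. For $\varepsilon\in(0,1)$ and small $r$, consider the disks
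\[
B_{y,\rho}\coloneqq\{y\}\times B^k_\rho,\qquad(y,\rho)\in\Omega\coloneqq B^d_r\times(\varepsilon r,2\varepsilon r).
\]
For a rectifiable $d$-chain $T'$ and almost every $(y,\rho)$, let $I(T',y,\rho)\in G$ be the sum of the coefficients in $B_{y,\rho}$ of the slice of $T'$ at $y$. For all $y\in B_r^d$ outside a set of measure $o(r^d)$, the set $\Sigma$ meets $B_{y,2\varepsilon r}$ in exactly one point. This point satisfies $|z|<\varepsilon r$, and its multiplicity has norm $|\sigma(x)|$. Thus
\begin{equation}\label{eq_most}
|I(T,y,\rho)|=|\sigma(x)|\quad\text{on a subset of $\Omega$ of measure }(1-o(1))|\Omega|,\quad\text{as }r\to0.
\end{equation}
In the next three steps $x$, $\varepsilon$ and $r$ are fixed, and the constants $C'$ may depend on them.

\emph{Step 1: intersection numbers and charges.}
We drop the index $j$ in this step. Fix $(y,\rho)\in\Omega$ and write $B=B_{y,\rho}$. Triangulate $B$ by simplices of bounded shape and of size a small fixed multiple of $h$. Let $g\colon B\to K_h$ be a simplicial approximation of the inclusion, and join it to the inclusion by the geodesic homotopy. On $\partial B$, this homotopy consists of $C'h$-Lipschitz maps of model prisms. Consider these prisms, and the $k$-simplices of $K_h$ within distance $C_2h$ of $\partial B$, for a large fixed $C_2$.

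Assume that $\mathcal F(w\circ\Phi_a)<\eta_0$ on all these cells. By Corollary~\ref{cor_cell}(1) applied to the prisms, $w\circ\Phi_a$ has the same class on $\partial B$ and on $g|_{\partial B}$. The latter class is the value of the cocycle of charges on the chain $g(B)$. By duality, this is up to sign the intersection number of $T(w,a)$ with $g(B)$. The $k$-simplices near $\partial B$ have no charge, so the homotopy of $\partial B$ avoids the support of $T(w,a)$. Hence the intersection numbers with $g(B)$ and with $B$ coincide, and
\begin{equation}\label{eq_charge}
\bigl[w\circ\Phi_a|_{\partial B_{y,\rho}}\bigr]=\pm I(T(w,a),y,\rho).
\end{equation}

By Lemma~\ref{lem_generic} and Markov's inequality, the probability that \eqref{eq_charge} fails is at most
\[
C'h^{p-m}(k-p)\int_{\{\dist(\cdot,\partial B_{y,\rho})<C'h\}}|Dw|^p.
\]
A given point lies within distance $C'h$ of $\partial B_{y,\rho}$ only for a set of parameters $(y,\rho)$ of measure $O(h^{d+1})$. The integral of this probability over $\Omega$ is therefore at most $C'\Lambda h^{p-k+1}\le2C'\Lambda h$. By Fubini's theorem and Markov's inequality, we can choose the good points $a_j$ anew so that \eqref{eq_charge} holds for $w_j$ outside a subset of $\Omega$ whose measure tends to $0$.

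\emph{Step 2: convergence of the intersection numbers.}
Write $T(w_j,a_j)-T=A_j+\partial V_j$, with $\Mass(A_j)+\Mass(V_j)\to0$. For almost every $(y,\rho)$, the numbers $I(T(w_j,a_j),y,\rho)$ and $I(T,y,\rho)$ can differ only if the slice of $A_j$ by the map $y$, or the slice of $V_j$ by the map $(y,|z|)$, is nonzero. A nonzero $0$-dimensional chain has mass at least $\eta$. By the coarea inequality for slices, the two numbers therefore coincide outside a subset of $\Omega$ whose measure tends to $0$.

\emph{Step 3: the energy.}
Set $\hat w_j\coloneqq w_j\circ\Phi_{a_j}$, and let $\Omega_j$ be the set of those $(y,\rho)$ for which the class of $\hat w_j$ on $\partial B_{y,\rho}$ has norm $|\sigma(x)|$. By the first two steps, $\liminf_j|\Omega_j|$ is at least the measure of the set in \eqref{eq_most}.

We apply Proposition~\ref{prop_ball} on $B_{y,\rho}$ with $t=k-p_j$. Since $t^t\to1$ as $t\to0$, and since finitely many classes are involved, Pro\-po\-sition~\ref{prop_norm}(3) gives, uniformly for almost every $(y,\rho)\in\Omega_j$,
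\[
|\sigma(x)|-o(1)\le(k-p_j)\int_{B_{y,\rho}}|D\hat w_j|^{p_j}+C'(k-p_j)^2\int_{\partial B_{y,\rho}}|D\hat w_j|^{p_j}
\]
as $j\to\infty$, where the metric is the Euclidean one of the coordinates. We integrate over $\Omega_j$. The last term contributes at most $C'(k-p_j)\Lambda$, which tends to $0$. Since $\Phi_{a_j}$ converges to the identity in $C^1$, the measures $(k-p_j)|D\hat w_j|^{p_j}$ also converge to $\mu$. Dividing by the length $\varepsilon r$ of the interval of radii, we obtain
\[
(1-o(1))\,|\sigma(x)|\,|\Ball^d|\,r^d\le\mu\bigl(\bar B^d_r\times\bar B^k_{2\varepsilon r}\bigr)\le\mu\bigl(\bar B_{(1+2\varepsilon)r}(x)\bigr),
\]
where $o(1)$ now refers to $r\to0$. Letting $r\to0$ and then $\varepsilon\to0$ gives \eqref{eq_density}.
\end{proof}

We can now complete the proof of the main result.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
In view of Proposition~\ref{prop_upper} and of $\gamma_p^*\le\gamma_p$, it suffices to prove that $\Wid(u,v)\le\Lambda$ whenever $\Lambda>\liminf_{p\nearrow k}(k-p)\gamma_p^*(u,v)$.

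Fix $\varepsilon,\delta>0$. We claim that there exist $h$ and $p_0\in(p_h,k)$ with the following properties. First, $C\Lambda h\le\delta$ in \eqref{eq_mass}. Second, whenever $p\in(p_0,k)$, $(k-p)E_p(w)\le\Lambda$ and $a$ is good for $w$, there are polyhedral chains $P$ and $V$ such that
\begin{equation}\label{eq_claim}
T(w,a)=P+\partial V,\qquad\Mass(P)\le\Lambda+\varepsilon,\qquad\Mass(V)\le\delta.
\end{equation}
Otherwise, there would be a sequence as in Theorem~\ref{thm_conc} for which \eqref{eq_claim} always fails. Its limit $T$ has mass at most $\Lambda$. By Lemma~\ref{lem_flat}(2), there is a polyhedral chain $P'$ with $\Mass(P')\le\Lambda+\varepsilon/2$ which is as close to $T$ as we wish in the flat norm. By Lemma~\ref{lem_flat}(3), for large $j$ we can write $T(w_j,a_j)-P'=A+\partial V$ with $\Mass(A)\le\varepsilon/2$ and $\Mass(V)\le\delta$. Then \eqref{eq_claim} holds with $P=P'+A$, a contradiction.

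Choose $p\in(p_0,k)$ with $(k-p)\gamma_p^*(u,v)<\Lambda$, and let $w_0,\dots,w_n$ and $b_0,\dots,b_{n-1}$ be given by Lemma~\ref{lem_chain}. The maps $w_i\circ\Phi_{b_i}$ and $w_{i+1}\circ\Phi_{b_i}$ are homotopic on $K_h^{k-1}$, so they have the same charges, and we set
\[
T_i\coloneqq T(w_i,b_i)=T(w_{i+1},b_i),\qquad 0\le i\le n-1.
\]
Since $u$ and $v$ are continuous, $T_0=T_{n-1}=0$. For $1\le i\le n-1$, the translation homotopy of $w_i$ gives, by \eqref{eq_mass}, a chain $Q_i$ with $\partial Q_i=T_i-T_{i-1}$ and $\Mass(Q_i)\le\delta$.

We concatenate the translation homotopies, the homotopies of Lemma~\ref{lem_chain}, and the homotopies from $u$ to $u\circ\Phi_{b_0}$ and from $v\circ\Phi_{b_{n-1}}$ to $v$. The result is a homotopy between $u$ and $v$ on $K_h^{k-2}$. Apart from the translation homotopies, all its pieces are defined on $K_h^{k-1}$ and have no disparity. Hence $Q_1+\dots+Q_{n-1}$ is a cycle dual to an element of $\mathfrak D(u,v)$.

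Finally, write $T_i=P_i+\partial V_i$ as in \eqref{eq_claim}, with $V_0=V_{n-1}=0$, and set
\[
S_i\coloneqq Q_1+\dots+Q_i-V_i.
\]
Then $S_0=0$, the chain $S_{n-1}$ is the cycle above, $\Mass(S_{i+1}-S_i)\le3\delta$, and $\Mass(\partial S_i)=\Mass(P_i)\le\Lambda+\varepsilon$. Since $\delta$ and $\varepsilon$ are arbitrary, $\Wid(u,v)\le\Lambda$.
\end{proof}

\end{document}
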